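\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\uu}{\underline u}
\newcommand{\uU}{\underline U}
\newcommand{\us}{\underline s}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\shortparallel}
\newcommand{\ul}{\mathrm{ul}}
\renewcommand{\d}{\partial}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}

\title{Global asymptotic stability of Riemann shocks\\ of scalar balance laws, with optimal rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that strictly entropic Riemann shocks of scalar balance laws with dissipative endstates are asymptotically stable without any regularity, smallness or convexity assumption. Initial data are only required to be bounded and compatible with the basins of attraction of the endstates. In dimension one, the solution forms a single shock in finite time, then converges exponentially. In any dimension, it converges to a possibly curved shock at rate $1/t$ in the uniformly local $L^1$ norm. From dimension two on, this rate is optimal, even for $\mathcal C^1$ perturbations of arbitrarily small amplitude.
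\end{abstract}

\section*{Introduction}

We consider bounded entropy solutions to a scalar balance law
\begin{equation}\label{eq-u}
\d_tu+\Div f(u)=g(u),\qquad u:\RR^+\times\RR^d\to\RR,
\end{equation}
whose initial data connect two zeros $\uu_-$ and $\uu_+$ of $g$. The simplest such solution is the Riemann shock, equal to $\uu_-$ and $\uu_+$ on the two sides of a moving hyperplane. We are interested in the case where it satisfies Oleinik's condition strictly and $g'(\uu_\pm)<0$.

Under these conditions Duch\^ene and Rodrigues~\cite{DR1} proved asymptotic orbital stability with exponential rates. In dimension one their perturbations are small and piecewise $\mathcal C^1$, with a small gradient. When $f''(\uu_\pm)\neq0$, a one-sided bound on the gradient suffices and small additional shocks are allowed. In higher dimension their perturbations are small in $W^{1,\infty}$ on both sides of an almost flat front. The analysis has since been extended to other waves~\cite{DR2,GR}, to systems~\cite{FR} and to small viscosity~\cite{BR}, for piecewise regular perturbations. The Cauchy problem is however well-posed in $L^\infty$~\cite{K}, and whether stability holds in this class is a question raised in~\cite[Section~1.4]{DR1}.

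Earlier results on rough data for~\eqref{eq-u} are one-dimensional. For strictly convex $f$, Mascia and Sinestrari~\cite{MS} describe solutions whose data are constant near $\pm\infty$. Without convexity, Riemann data and monotone data are studied in~\cite{Sin,M00,M98}. For conservation laws ($g\equiv0$) in dimension one, the emergence of a single shock in finite time is studied in~\cite{Liu,AG}. For conservation laws in several dimensions, Serre~\cite{S21} describes all the shocks joining two given states. He proves, for nondegenerate fluxes, that integrable perturbations taking values between these states converge to one of them. His proof is by compactness, and he leaves the rate open.

We answer the question of~\cite{DR1} in every dimension, for large data and for every $\mathcal C^2$ flux. Our assumption on the data is modeled on the one of Fife and McLeod~\cite{FM} for bistable reaction-diffusion equations: near each end, the data lie in the basin of attraction of the corresponding endstate. When $d=1$, the solution forms a single shock in finite time, and the sharp exponential rates of~\cite{DR1} hold for the solution and the shock position (Theorem~\ref{Th.1D}). For any $d$, the solution converges to one of the shocks described by Serre at rate $1/t$, and exponentially fast away from the front (Theorem~\ref{Th.main}). When $d\geq2$ the rate $1/t$ cannot be improved, for instance for any shock of the multidimensional Burgers flux (Theorem~\ref{Th.optimal}). Thus the exponential convergence of~\cite[Theorem~3.4]{DR1} fails when the gradient of the perturbation is bounded instead of small.

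The slow rate has a geometric origin. A perturbation of small amplitude can bend the front up to the last slope allowed by the entropy condition. If this slope is exceeded by $\gamma$, the entropy condition may be violated by only $\gamma^2$, and the excess then survives for a time $1/\gamma$.

The proof that nothing slower can happen combines two estimates, in variables where the endstates are $0$ and $1$. First, a weighted $L^1$ estimate bounds the integral of $u(1-u)$ over all future times by the present distance to the set of shocks. Second, this distance is bounded by the square root of the integral of $u(1-u)$ over a short time interval. The latter inequality, of \L ojasiewicz type, is the main new ingredient. It requires bounding the distance to monotone functions by the negative part of directional derivatives. For coordinate directions such bounds are known from monotonicity testing~\cite{GGLRS,FP1,FP2}, from which we borrow the use of one-dimensional rearrangements and of duality. To handle a continuum of directions we use Santambrogio's argument for transport densities~\cite[Section~4.3]{San}. Pointwise bounds follow from a De Giorgi iteration and compensated integrability~\cite{S18}, tools that were brought to scalar conservation laws in~\cite{Sil,SS}.

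In Section~\ref{S.confined} we study solutions whose transition is confined to a slab. Section~\ref{S.shocks} contains the stability theorems and Section~\ref{S.optimal} the lower bound. In Section~\ref{S.comments} we comment on the assumptions and on conservation laws.

\section{Asymptotic stability of confined solutions}\label{S.confined}

\subsection{Shock profiles and confined solutions}

Throughout, $f\in\mathcal C^2(\RR;\RR^d)$, $g\in\mathcal C^2(\RR)$, and $\uu_-\neq\uu_+$ are zeros of $g$. We split points as $x=(\xi,y)\in\RR\times\RR^{d-1}$ and vectors as $z=(z_\pa,z_\perp)$. We write $a^+=\max(a,0)$, $Q_R=(-R,R)^d$ and
\[\|w\|_\ul=\sup_{x\in\RR^d}\|w\|_{L^1(x+Q_1)}.\]
Solutions are entropy solutions, continuous in time with values in $L^1_{\rm loc}$. We use freely the comparison principle and the finite speed of propagation~\cite{K}.

Let $s_f(a,b)=\int_0^1f'(a+\tau(b-a))\,d\tau$ and $\us=s_f(\uu_-,\uu_+)$. Define a $\mathcal C^1$ curve by
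\[e(k)=s_f(u_k,\uu_+)-s_f(u_k,\uu_-),\qquad u_k=\uu_++k(\uu_--\uu_+),\quad k\in[0,1].\]
The Riemann shock has profile $\uU(x)=\uu_\pm$ for $\pm\xi>0$, and speed $\sigma=\us_\pa$. The strict Oleinik condition of~\cite{DR1}, which we assume from now on, reads
\begin{equation}\label{Oleinik}
e_\pa(k)<0\qquad\text{for all }k\in[0,1].
\end{equation}
All proofs are written for the unknown $(u(t,x+t\us)-\uu_+)/(\uu_--\uu_+)$, still denoted $u$. Keeping the name $g$ for the rescaled source, it solves
\begin{equation}\label{eq-F}
\d_tu+\Div F(u)=g(u),\qquad F(k)=k(1-k)e(k)\ \text{ on }[0,1],\qquad g(0)=g(1)=0.
\end{equation}
The \emph{reflection} $u\mapsto1-u(t,-x)$ preserves this structure and changes $e(k)$ into $e(1-k)$.

For a compact interval $I\subset[0,1]$, let $K_I$ be the convex cone generated by $e(I)$. Set $K=K_{[0,1]}$ and let $V$ be its linear span. By~\eqref{Oleinik} these cones are closed, and there is $\kappa>0$ such that $z_\pa+\kappa|z_\perp|\leq0$ on $K$. A function $W$ is \emph{$K_I$-monotone} if $W(\cdot+z)\geq W$ for all $z\in K_I$, or equivalently if $e(k)\cdot\nabla W\geq0$ for all $k\in I$. A \emph{front} is a function $\RR^d\to[0,1]$ equal to $\one_{\xi<0}$ for large $|\xi|$. A \emph{shock profile} is a $K$-monotone front with values in $\{0,1\}$.

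As observed in~\cite{S21}, shock profiles are steady solutions to~\eqref{eq-F}, because their entropy inequalities reduce to $F(k)\cdot\nabla U\geq0$. The cone $K$ has nonempty interior exactly when no $\nu\cdot f$, $\nu\neq0$, is affine between $\uu_+$ and $\uu_-$; this always holds if $d=1$. In that case a shock profile is the indicator of a domain bounded by a Lipschitz graph.

Given $L\geq1$ and a nonincreasing function $\eps$ with values in $[0,1]$, we call a solution to~\eqref{eq-F} \emph{$(L,\eps)$-confined} if
\[-\eps(t)\leq u\leq1+\eps(t)\ \text{ everywhere},\qquad|u-\one_{\xi<0}|\leq\eps(t)\ \text{ for }|\xi|>L.\]

\begin{Proposition}\label{P.rate}
Let $u$ be $(L,\eps)$-confined on $\RR^+$, with $\eps(t)=O(e^{-\theta t})$ for some $\theta>0$. Then there exist a shock profile $U_\infty$ and $C>0$ such that, for all $t\geq0$,
\[\|u(t)-U_\infty\|_\ul\leq\frac C{1+t}.\]
\end{Proposition}

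No sign condition on $g'$ is needed here. In the lemmas of this section, constants depend only on $F$, $L$, the radii involved, and a Lipschitz constant of $g$ on $[-1,2]$.

\subsection{Entropy inequalities}

Let $u$ be $(L,\eps)$-confined. We introduce its truncation to $[0,1]$ and a measure of its intermediate values,
\[v=u^+-(u-1)^+,\qquad q=v(1-v).\]
For $k\in[0,1]$,
\[m_k=\one_{u>k}\,g(u)-\d_t(u-k)^+-\Div\big(\one_{u>k}(F(u)-F(k))\big)\]
is a nonnegative measure. Testing against cut-off functions shows that its mass is locally bounded by a constant. The functions entering $m_1$ are $O(\eps)$, and so are those entering $m_0$ once~\eqref{eq-F} is subtracted. Hence $\mu=m_0+m_1$ satisfies
\begin{equation}\label{mu}
\mu((t,t')\times Q_R)\leq C\,\mathcal E(t,t'),\qquad\mathcal E(t,t')=\eps(t)+\int_t^{t'}\eps.
\end{equation}
For $0<k<1$, let
\[H_k=\min\Big(\frac vk,\frac{1-v}{1-k}\Big),\qquad
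b_k=\begin{cases}(1-v)e(v)-ke(k)&\text{if }v\leq k,\\(1-k)e(k)-ve(v)&\text{if }v>k.\end{cases}\]
Since $k(1-k)H_k=(1-k)v-(u-k)^++(u-1)^+$, combining the definitions of $m_0$, $m_1$ and $m_k$ gives
\begin{gather}
\d_tv+\Div F(v)=g(v)+m_1-m_0,\label{eq-v}\\
\d_tH_k+e(k)\cdot\nabla v+\Div(H_kb_k)=\frac{(1-k-\one_{v>k})g(v)+m_k-km_1-(1-k)m_0}{k(1-k)}.\label{eq-H}
\end{gather}
Note that $|g(v)|\leq C_g\,q$ for some constant $C_g$, and that $F(v)$ and $b_k$ belong to $V$.

\begin{Lemma}\label{L.Lyapunov}
There exist $R_0\geq L$ and $C$ with the following property. Let $U:\RR^d\to\{0,1\}$ and a measure $\rho\geq0$ satisfy $F(k)\cdot\nabla U\geq-\rho$ in $Q_{R_0}$ for all $k\in[0,1]$. Then for $t\leq t'$,
\[\|v(t')-U\|_{L^1(Q_L)}+\int_t^{t'}\!\!\int_{Q_L}q\leq C\Big(\|v(t)-U\|_{L^1(Q_{R_0})}+(t'-t)\rho(Q_{R_0})+\mathcal E(t,t')\Big).\]
\end{Lemma}

\begin{proof}
Choose $a$ such that $\xi-\kappa|y|+a\geq1$ on $Q_L$, and set
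\[\omega_+(x)=e^{\lambda\xi}(\xi-\kappa|y|+a)^+\min(1,(L+1-\xi)^+),\qquad\omega_-(x)=\omega_+(-x).\]
These Lipschitz weights are bounded below on $Q_L$ and supported in a cube $Q_{R_0-1}$. By~\eqref{Oleinik}, we may fix $\lambda$ so large that $\pm e(k)\cdot\nabla\omega_\pm\leq-(1+C_g)\omega_\pm$ for $|\xi|<L$ and all $k$.

Replace $U$ and $\rho$ with mollifications, and test~\eqref{eq-v} against $\phi=(1-U)\omega_+-U\omega_-$. Since $F(v)=q\,e(v)$, and $q\leq\eps$ for $|\xi|>L$,
\[F(v)\cdot\nabla\phi+g(v)\phi\leq-q\big((1-U)\omega_++U\omega_-\big)+C(\rho+\eps)\one_{Q_{R_0-1}}.\]
Moreover $v\phi+U\omega_-=v(1-U)\omega_++(1-v)U\omega_-$. We conclude by integrating, using~\eqref{mu}, and removing the mollification.
\end{proof}

\subsection{Distance to monotone functions}

The two lemmas of this subsection do not involve the equation.

\begin{Lemma}\label{L.transport}
Let $W\in L^\infty(Q_{R+1})$ and a measure $\rho\geq0$ satisfy $e(k)\cdot\nabla W\geq-\rho$ in $Q_{R+1}$ for all $k\in I$. Then
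\[\inf\big\{\|W-U\|_{L^1(Q_R)}\ ;\ U:\RR^d\to\RR\text{ is $K_I$-monotone}\big\}\leq C\rho(Q_{R+1}).\]
\end{Lemma}

\begin{proof}
By mollification we may assume that $W$ and $\rho$ are smooth on $Q=\overline{Q_R}$. Let $h(z)=\|\nabla W\|_{L^\infty(Q)}\dist(z,K_I)$, a convex and subadditive function. For $z\in K_I$ we have $z\cdot\nabla W\geq-C|z|\rho$. Splitting $x'-x$ into its projection on $K_I$ and a remainder, we obtain
\begin{equation}\label{segment}
W(x)-W(x')\leq h(x'-x)+C\int_0^1\rho((1-\tau)x+\tau x')\,d\tau,\qquad x,x'\in Q.
\end{equation}
Let $\mathcal U$ be the convex set of functions on $\RR^d$ such that $U(x)-U(x')\leq h(x'-x)$. These functions are $K_I$-monotone. By the Hahn--Banach theorem, and since $\mathcal U$ is invariant under addition of constants,
\[\dist_{L^1(Q)}(W,\mathcal U)=\sup\Big\{\int_QW\phi-\sup_{U\in\mathcal U}\int_QU\phi\ ;\ |\phi|\leq1,\ \int_Q\phi=0\Big\}.\]
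Fix such a $\phi$. By Kantorovich duality and the subadditivity of $h$, the inner supremum is the minimum $\mathcal T$ of $\int h(x'-x)\,d\pi$ over couplings $\pi$ of $\phi^+dx$ and $(-\phi)^+dx'$.

For $\eta>0$, let $\pi$ be optimal for the strictly convex cost $h+\eta|\cdot|^2$. For such a cost on a cube, optimal plans have cyclically monotone support, are stable under weak convergence of the marginals, and are unique when one marginal is absolutely continuous~\cite[Chapter~1]{San}. We claim that the image $\pi_\tau$ of $\pi$ under $(1-\tau)x+\tau x'$ has density at most $2^d$ for $0<\tau<1$.

Indeed, suppose that two pairs in the support of an optimal plan have the same image and displacements $z\neq z'$. Exchanging their targets gives the displacements $(1-\tau)z+\tau z'$ and $\tau z+(1-\tau)z'$, which strictly lowers the cost. Thus distinct pairs have distinct images. When the second marginal is finitely supported, $\pi_\tau$ is therefore made of disjoint homothetic copies, of ratio $1-\tau$, of pieces of the first marginal. Its density is then at most $(1-\tau)^{-d}$. By stability and uniqueness this bound passes to $\pi$. Exchanging the marginals gives the bound $\tau^{-d}$, and the claim follows.

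Integrating~\eqref{segment} against $\pi$ now yields $\int_QW\phi\leq\mathcal T+C\eta+C2^d\int_Q\rho$. Let $\eta\to0$.
\end{proof}

For a vector $a$ with $a_\pa<0$ and a front $W$, we define $P_aW$ line by line. On each line parallel to $a$, it is the step function of the form $\one_{\xi<\psi}$ such that $P_aW-W$ has zero integral on the line. The map $P_a$ is an $L^1$ contraction on each line, and it fixes $\{0,1\}$-valued fronts that are nondecreasing along $a$. It preserves order and commutes with translations, so it preserves monotonicity in any direction.

\begin{Lemma}\label{L.sorting}
For any $R$ there is $R_1\geq R$ with the following property. Let $U_0,U_1:\RR^d\to\{0,1\}$ be respectively $K_{[0,1/2]}$-monotone and $K_{[1/2,1]}$-monotone. Then there is a $K$-monotone function $U$ such that
\[\|U-U_1\|_{L^1(Q_R)}\leq\|U_0-U_1\|_{L^1(Q_{R_1})}.\]
\end{Lemma}

\begin{proof}
The functions $\Theta_\pm=\one_{\xi<\pm(a-\kappa|y|)^+}$ are shock profiles and coincide outside a cube $Q_{R_1}$. For $a$ large, $\Theta_-=0$ and $\Theta_+=1$ on $Q_R$. Let $A_0$ and $B$ be the fronts $\max(\Theta_-,\min(U_i,\Theta_+))$, for $i=0$ and $i=1$ respectively. They have the same monotonicity as $U_0$ and $U_1$.

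Pick a dense sequence $(k_n)$ in $[1/2,1]$ and set $A_n=P_{e(k_n)}A_{n-1}$. Then $A_n$ is $K_{[0,1/2]}$-monotone and nondecreasing along $e(k_1),\dots,e(k_n)$. Since $P_{e(k_n)}B=B$,
\[\|A_n-B\|_{L^1(\RR^d)}\leq\|A_0-B\|_{L^1(\RR^d)}\leq\|U_0-U_1\|_{L^1(Q_{R_1})}.\]
Any weak-$*$ limit point of $(A_n)$ is suitable.
\end{proof}

\subsection{The rate of convergence}

We shall use the elementary inequality
\begin{equation}\label{round}
|a-\one_{b>1/2}|\leq2|a-b|+2a(1-a),\qquad a\in[0,1],\ b\in\RR.
\end{equation}
The key estimate is the following.

\begin{Lemma}\label{L.key}
For any $R$ there exist $R'$ and $C$ with the following property. Let $u$ be $(L,\eps)$-confined on $[0,3]$, and let $\gamma>0$ satisfy
\[\eps(0)+\int_0^3\!\!\int_{Q_{R'}}q\leq\gamma^2.\]
Then there is a $K$-monotone $U:\RR^d\to\{0,1\}$ such that $\int_1^2\|v(t)-U\|_{L^1(Q_R)}\,dt\leq C\gamma$.
\end{Lemma}

\begin{proof}
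We may assume $\gamma\leq1/4$. Take $R_1$ from Lemma~\ref{L.sorting} and let $\Sigma=\{|\xi|\leq L+2\}$. Choose a cube $Q$, centered at the origin, that contains $Q_{R_1+1}$ and the intersection with $\Sigma$ of every line parallel to $e(0)$ or $e(1)$ meeting $Q_{R_1+1}$. Let $Q_{R'}=Q+Q_2$. By~\eqref{mu}, $q+\mu$ has mass $O(\gamma^2)$ on $(0,3)\times Q_{R'}$.

\emph{Step 1: $v$ is close to its average at scale $\gamma$.}
Let $Z=\RR\times V\subset\RR^{1+d}$. Let $w=\vartheta v$, where $\vartheta$ is a cut-off supported in $(0,3)\times Q_{R'}$ and equal to $1$ on $[1/2,5/2]\times(Q+Q_1)$. We use~\eqref{eq-v}, and~\eqref{eq-H} for fixed values of $k$ such that the $e(k)$ form a basis of $V$. This gives
\begin{equation}\label{gradient}
\nabla_Zw=\Div_ZA+\mathfrak m,\qquad|A|\leq C\vartheta q,
\end{equation}
where the measure $\mathfrak m$ has total variation at most $C$. In particular $\|A\|_{L^2}\leq C\gamma$.

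Let $J$ be a standard radial mollifier on $Z$, supported in the ball of radius $\gamma$. Let $N$ be the radial vector field on $Z$ with $\Div_ZN=\delta_0-J$. It is supported in the same ball, $\|N\|_{L^1(Z)}\leq\gamma$, and $|\eta|\,|\widehat N(\eta)|=1-\widehat J(\eta)\in[0,2]$. Convolving in the variables of $Z$,
\[w-J*w=N*\mathfrak m+N*\Div_ZA.\]
The term $N*\mathfrak m$ has mass $O(\gamma)$, and it is a function since the other two terms are in $L^2$. By Plancherel's theorem, the quantity $X=\int w(w-J*w)=\int(1-\widehat J)|\widehat w|^2$ satisfies
\[X\leq C\gamma+C\int(1-\widehat J)|\widehat w||\widehat A|\leq C\gamma+C\gamma\sqrt X.\]
Thus $\int J(z)\|w-w(\cdot-z)\|_{L^2}^2\,dz=2X\leq C\gamma$. Since $|a-b|\leq(a-b)^2+a(1-a)+b(1-b)$ on $[0,1]^2$, we deduce
\[\|v-J*v\|_{L^1([1,2]\times Q)}\leq C\gamma.\]
If $V\neq\RR^d$, we multiply $J$ by a mollifier on $V^\perp$, so concentrated that this bound persists, and keep the name $J$. In all cases $J$ is now smooth on $\RR^{1+d}$, and $\|\nabla_ZJ\|_{L^1}\leq C/\gamma$.

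Fix a smooth probability density $\tau$ supported in $(1,2)$, and write $\langle h\rangle=\int\tau(t)(J*h)(t,\cdot)\,dt$. By~\eqref{eq-v}, $\|\d_tJ*v\|_{L^1([1,2]\times Q)}\leq C\gamma^2/\gamma$. Using also~\eqref{gradient}, we obtain
\begin{equation}\label{average}
\int_1^2\|v(t)-\langle v\rangle\|_{L^1(Q)}\,dt\leq C\gamma,\qquad\|\nabla_V\langle v\rangle\|_{L^1(Q)}\leq C.
\end{equation}

\emph{Step 2: approximate monotonicity.}
For $k\leq1/2$ we have $|b_k-e(0)|\leq C\max(k,v)$ and $\max(k,v)H_k\leq2q$. Hence for $\gamma\leq k\leq1/2$, equation~\eqref{eq-H} implies
\begin{equation}\label{almost}
e(k)\cdot\nabla v+e(0)\cdot\nabla H_k\geq-\d_tH_k-\Div_VB_k-C\,\frac{q+\mu}\gamma,
\end{equation}
with $0\leq H_k\leq2q/\gamma$ and $|B_k|\leq Cq$. We apply $\langle\cdot\rangle$, letting $\d_t$ fall on $\tau$ and $\Div_V$ on $J$. The right-hand side is then bounded below by a function that does not depend on $k$ and is $O(\gamma)$ in $L^1(Q)$. The range $0\leq k<\gamma$ is reduced to $k=\gamma$ by $|e(k)-e(\gamma)|\leq C\gamma$ and~\eqref{average}.

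Let $\chi_\pm(\xi)$ be smooth and nonincreasing, going from $1$ to $0$ in the region $L+1\leq\pm\xi\leq L+2$. Set
\[W=(1-\langle v\rangle)\chi_-+\langle v\rangle\chi_+,\qquad h_k=(\chi_+-\chi_-)\langle H_{\max(k,\gamma)}\rangle.\]
Then $W$ is a smooth front, $|W-\langle v\rangle|\leq\eps(0)$, and $z\cdot\nabla W\geq(\chi_+-\chi_-)\,z\cdot\nabla\langle v\rangle$ for $z\in K$. Thus there is a locally bounded function $\rho$, supported in $\Sigma$, such that
\begin{equation}\label{eq-W}
e(k)\cdot\nabla W+e(0)\cdot\nabla h_k\geq-\rho,\qquad0\leq h_k\leq\rho\qquad(0\leq k\leq1/2),
\end{equation}
and $\int_Q\rho\leq C\gamma$. Since $W(1-W)\leq q+|v-W|$, we also have $\int_QW(1-W)\leq C\gamma$.

\emph{Step 3: rearrangement along $e(0)$.}
The term $e(0)\cdot\nabla h_k$ need not be small, but its integral vanishes on lines parallel to $e(0)$. Let $P=P_{e(0)}$. In coordinates sheared so that $e(0)$ is parallel to the $\xi$-axis, $PW=\one_{\xi<\psi(y)}$ with $\psi=\int(W-\one_{\xi<0})\,d\xi$. Hence for $k\leq1/2$,
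\[e(k)\cdot\nabla PW=\Big(\int e(k)\cdot\nabla W\,d\xi\Big)\delta_{\xi=\psi(y)}\geq-\Big(\int\rho\,d\xi\Big)\delta_{\xi=\psi(y)}.\]
The last measure has mass $O(\gamma)$ in $Q_{R_1+1}$. Lemma~\ref{L.transport} and~\eqref{round} provide a $K_{[0,1/2]}$-monotone $U_0:\RR^d\to\{0,1\}$ with $\|PW-U_0\|_{L^1(Q_{R_1})}\leq C\gamma$.

It remains to compare $PW$ with $W$. On a line $r\mapsto x+re(0)$, the function $M=W+h_0+\int_{-\infty}^r\rho$ is nondecreasing, by~\eqref{eq-W} with $k=0$. So $S=\one_{M>1/2}$ is a step function, and it jumps in $\Sigma$. By the contraction property and~\eqref{round}, integrals along this line satisfy
\[\int|PW-W|\leq2\int|S-W|\leq C\int\big(\rho+W(1-W)\big).\]
Thus $\|PW-W\|_{L^1(Q_{R_1})}\leq C\gamma$, and therefore $\int_1^2\|v(t)-U_0\|_{L^1(Q_{R_1})}\,dt\leq C\gamma$.

By reflection, the same bound holds for a $K_{[1/2,1]}$-monotone $U_1:\RR^d\to\{0,1\}$. Lemma~\ref{L.sorting} and~\eqref{round} conclude the proof.
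\end{proof}

\begin{proof}[Proof of Proposition~\ref{P.rate}]
All the foregoing estimates are invariant under translations in $y$. Set
\[E(t)=\sup_{y_0}\int_t^\infty\!\!\int_{(0,y_0)+Q_L}q.\]
Lemma~\ref{L.Lyapunov} with $U=\one_{\xi<0}$ shows that $E(0)<\infty$. Take $R'$ from Lemma~\ref{L.key} with $R=R_0$.

Let $t\geq3$ and fix $y_0$. The integral of $q$ over $[t,2t]\times((0,y_0)+Q_{R'})$ is at most $C(E(t)+e^{-\theta t})$. Hence Lemma~\ref{L.key} applies on some subinterval of $[t,2t]$ of length $3$, with
\[\gamma^2=C\big(E(t)/t+e^{-\theta t}\big).\]
It gives a $K$-monotone $U$ and a time in $[t,2t]$ at which $\|v-U\|_{L^1((0,y_0)+Q_{R_0})}\leq C\gamma$. Applying Lemma~\ref{L.Lyapunov} from that time on, we find
\begin{equation}\label{iterate}
\sup_{t'\geq2t}\|v(t')-U\|_{L^1((0,y_0)+Q_L)}+\int_{2t}^\infty\!\!\int_{(0,y_0)+Q_L}q\leq C\gamma.
\end{equation}
Taking the supremum over $y_0$ gives $2tE(2t)\leq C\sqrt{tE(t)}+C$. Therefore $tE(t)$ is bounded along $t=3\cdot2^n$, and then for all $t$ since $E$ is nonincreasing. Thus $\gamma\leq C/t$ in~\eqref{iterate}.

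Together with confinement, this shows that $\|u(t')-u(t'')\|_\ul\leq C/t$ for $t',t''\geq2t$. So $u$ converges at the claimed rate to a front $U_\infty$. This front takes values in $\{0,1\}$ because $E(t)\to0$. Passing to the limit in time translates of~\eqref{eq-H} gives $e(k)\cdot\nabla U_\infty\geq0$.
\end{proof}

\subsection{Pointwise bounds}

We use Serre's compensated integrability~\cite{S18}. If $A$ is a bounded, compactly supported field of nonnegative symmetric matrices on $\RR^{1+d}$ whose row-wise divergence is a finite measure, then
\begin{equation}\label{CI}
\int(\det A)^{1/d}\leq C\,\|\operatorname{Div}A\|_{\mathcal M}^{1+1/d}.
\end{equation}

\begin{Lemma}\label{L.pointwise}
Assume that $K$ has nonempty interior. There exist $\Lambda,c>0$ with the following property. Let $0<\delta\leq1$, and let $u$ be $(L,\eps)$-confined on $[t_0-\Lambda,t_0+1]$, with $\eps$ constant. Let $\beta'=g(\beta)$, with $0\leq\beta\leq\eps$ and $u\leq\beta$ for $\xi>L$. Assume that a shock profile $U$ vanishes on the ball $B(x_0,2\delta)$, where $|\xi_0|\leq L$, and that
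\[\eps+\|u(t)-U\|_\ul\leq c\,\delta^{2d+1}\qquad\text{for }t\in[t_0-\Lambda,t_0+1].\]
Then $u(t_0)\leq\beta(t_0)$ almost everywhere near $x_0$.
\end{Lemma}

\begin{proof}
Let $a(k)=(1,F'(k))$. If $\tau+\nu\cdot F'$ vanishes on $(0,1)$, then $\tau=0$ because $F(0)=F(1)$, so $\nu$ is orthogonal to $K$ and $\nu=0$. Hence there are $0<k_*<k^*<1$ and a smooth $\phi\geq0$, supported in $[k_*,k^*]$, such that $\int\phi\,a\otimes a\,dk$ is positive definite.

By Kru\v zkov's inequality, $w=(u-\beta)^+$ satisfies
\begin{equation}\label{eq-w}
\d_tw+\Div(w\,s_F(u,\beta))\leq C_1w.
\end{equation}
Let $\mathcal K$ be the closed convex cone generated by the vectors $(1,s_F(k,l))$ with $0\leq k\leq k^*$ and $0\leq l\leq\eps$. Since $s_F(k,l)=(1-k)e(k)+O(\eps)$, for $c$ small every $(\tau,z)\in\mathcal K$ satisfies $|z|\leq C\tau$, $z_\pa\leq-\tau/C$ and $\dist(z,K)\leq C\eps\tau$.

Let $\Phi$ be the distance to $(t_0,x_0)-\mathcal K$. It is $1$-Lipschitz and nondecreasing along $\mathcal K$. For a suitable $\Lambda$ and $c$ small, the set $\{\Phi<\delta,\ \xi\leq L\}$ has bounded diameter and is contained in $(t_0-\Lambda,t_0+1)\times(B(x_0,2\delta)-K)$, where $U=0$. Recall that $w=0$ for $\xi>L$. Thus $m(\lambda)=\int_{\Phi<\lambda}w$ satisfies $m(\delta)\leq Cc\,\delta^{2d+1}$.

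For $0<\lambda<\lambda+h\leq\delta$, let $\zeta=\min(1,(\lambda+h-\Phi)^+/h)$. Test~\eqref{eq-w} against $\zeta e^{-(C_1+1)(t-t_0)}$. Where $\beta<u\leq k^*$, the derivative of $\zeta$ along $(1,s_F(u,\beta))$ is nonpositive. Therefore
\[m(\lambda)\leq Ch^{-1}\,|\{u>k^*,\ \Phi<\lambda+h\}|.\]

Next, for $k\in[k_*,k^*]$, let $Y_k=\zeta\one_{u>k}(u-k,F(u)-F(k))$. Since $\eps\leq k_*/2$ for $c$ small, this field has compact support and $\Div_{t,x}Y_k\leq Ch^{-1}w\one_{\Phi<\lambda+h}$. Its divergence has zero integral, hence total variation at most $Ch^{-1}m(\lambda+h)$. The rows of $A=\zeta\int_0^u\phi\,a\otimes a\,dk$ are $\int(\phi a_i)'(k)Y_k\,dk$. So~\eqref{CI} gives
\[|\{u>k^*,\ \Phi<\lambda\}|\leq C\big(h^{-1}m(\lambda+h)\big)^{1+1/d}.\]

Combining the two bounds, $m(\lambda)\leq Ch^{-2-1/d}m(\lambda+2h)^{1+1/d}$ whenever $\lambda+2h\leq\delta$. The numbers $X_j=\delta^{-2d-1}m(\delta(1+2^{-j})/2)$ then satisfy $X_{j+1}\leq C8^jX_j^{1+1/d}$ and $X_0\leq Cc$. For $c$ small they tend to zero, so $w$ vanishes near $(t_0,x_0)$. Continuity in time concludes the proof.
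\end{proof}

\section{Asymptotic stability of shocks}\label{S.shocks}

\subsection{Asymptotic stability under bounded perturbations}

From now on we also assume
\begin{equation}\label{spectral}
g'(\uu_-)<0,\qquad g'(\uu_+)<0,
\end{equation}
and we set $\theta=\min(|g'(\uu_-)|,|g'(\uu_+)|)$. Let $\mathcal B_\pm$ be the basin of attraction of $\uu_\pm$ for the equation $\dot u=g(u)$; it is an open interval. We call $u_0\in L^\infty(\RR^d)$ \emph{front-like} if
\begin{itemize}
\item its essential range is contained in the convex hull of $\mathcal B_-\cup\mathcal B_+$;
\item for some $L_0\geq0$, its essential range on $\{\pm\xi>L_0\}$ is contained in $\mathcal B_\pm$.
\end{itemize}
This includes all small $L^\infty$ perturbations of $\uU(\xi-\psi_0(y))$, for any bounded measurable $\psi_0$.

\begin{Theorem}\label{Th.main}
Let $d\geq1$ and assume~\eqref{Oleinik} and~\eqref{spectral}. For any front-like $u_0$, the entropy solution to~\eqref{eq-u} with initial data $u_0$ is global. There exist a shock profile $U_\infty$ and $C,L>0$ such that, with $\uU_\infty=\uu_++(\uu_--\uu_+)U_\infty$, for all $t\geq0$
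\begin{gather}
\|u(t,\cdot+t\us)-\uU_\infty\|_\ul\leq\frac C{1+t},\label{main-1}\\
|u(t,x+t\us)-\uu_\pm|\leq Ce^{g'(\uu_\pm)t}\qquad\text{for a.e. $x$ with }\pm\xi>L.\label{main-2}
\end{gather}
If $K$ has nonempty interior, the bound in~\eqref{main-2} holds for a.e.\ $x\in\{\uU_\infty=\uu_\pm\}$ at distance at least $C(1+t)^{-1/(2d+1)}$ from the jump surface of $\uU_\infty$.
\end{Theorem}

\begin{proof}
We return to the variables of~\eqref{eq-F}. Let $\underline\beta,\overline\beta,\underline\alpha,\overline\alpha$ solve $\dot u=g(u)$ with
\begin{align*}
\underline\beta(0)&=\min(0,\inf u_0),&\overline\beta(0)&=\max\big(0,\sup\nolimits_{\xi>L_0}u_0\big),\\
\overline\alpha(0)&=\max(1,\sup u_0),&\underline\alpha(0)&=\min\big(1,\inf\nolimits_{\xi<-L_0}u_0\big).
\end{align*}
Since $u_0$ is front-like, $\underline\beta$ and $\overline\beta$ are $O(e^{g'(0)t})$, while $\underline\alpha-1$ and $\overline\alpha-1$ are $O(e^{g'(1)t})$. Let $\eps(t)$ be the largest absolute value of these four quantities; it is nonincreasing. By comparison $\underline\beta\leq u\leq\overline\alpha$, so $u$ is global.

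Let $a(t)$ be the largest number such that $u(t)\geq\underline\alpha(t)$ for $\xi<a(t)$. Let $b(t)$ be the smallest number such that $u(t)\leq\overline\beta(t)$ for $\xi>b(t)$. Then $a\leq b$, and both are finite by the finite speed of propagation.

We now use the gluing construction of~\cite{DR1} in its simplest form. Condition~\eqref{Oleinik} is open with respect to the endstates. So there is $\eps_0>0$ such that, once $\eps\leq\eps_0$, the function equal to $\overline\alpha(t)$ for $\xi<\psi(t)$ and to $\overline\beta(t)$ for $\xi>\psi(t)$ is an entropy solution whenever $\psi'=s_{F_\pa}(\overline\alpha,\overline\beta)$. This speed is $O(\eps)$. The same holds for the pair $(\underline\alpha,\underline\beta)$. Comparing $u$ with these solutions gives
\begin{equation}\label{barrier}
b(t')\leq b(t)+C\int_t^{t'}\eps,\qquad a(t')\geq a(t)-C\int_t^{t'}\eps\qquad\text{if }t\leq t',\ \eps(t)\leq\eps_0.
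\end{equation}
Thus $a$ and $b$ are bounded, which proves~\eqref{main-2} and shows that $u$ is eventually $(L,\eps)$-confined. Proposition~\ref{P.rate} gives~\eqref{main-1}. For large $t$, the last claim follows from Lemma~\ref{L.pointwise} with $\beta=\overline\beta$ and $\delta=Ct^{-1/(2d+1)}$, and from its reflected version with $\underline\alpha$. For bounded $t$ it is trivial.
\end{proof}

\begin{Remark}
If $u_0=\uU+v_0$ with $\|v_0\|_{L^\infty}$ small, then by~\eqref{barrier} both $C$ and $L$ in~\eqref{main-2} may be taken of size $O(\|v_0\|_{L^\infty})$. So the limiting front stays close to the unperturbed one.
\end{Remark}

\subsection{The one-dimensional case}

\begin{Theorem}\label{Th.1D}
Let $d=1$ and assume~\eqref{Oleinik} and~\eqref{spectral}.

{\bf (i).} For any front-like $u_0$, there exist $T_*\geq0$, $C>0$, $\psi_\infty\in\RR$ and a Lipschitz function $\psi$ on $[T_*,\infty)$ such that, for $t\geq T_*$ (almost every $t$ as regards $\psi'$),
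\begin{align*}
\|u(t,\cdot+\psi(t))-\uu_\pm\|_{L^\infty(\RR^\pm)}&\leq Ce^{g'(\uu_\pm)t},\\
|\psi'(t)-\sigma|+|\psi(t)-\psi_\infty-\sigma t|&\leq Ce^{-\theta t}.
\end{align*}

{\bf (ii).} For any $C_0>1$ there exist $\eta,C>0$ such that, if $u_0=\uU+v_0$ with $\|v_0\|_{L^\infty}\leq\eta$, one may take $T_*=0$ and $\psi(0)=0$, and
\begin{align*}
\|u(t,\cdot+\psi(t))-\uu_\pm\|_{L^\infty(\RR^\pm)}&\leq C_0\|v_0\|_{L^\infty(\RR^\pm)}e^{g'(\uu_\pm)t},\\
|\psi'(t)-\sigma|+|\psi(t)-\psi_\infty-\sigma t|&\leq C\|v_0\|_{L^\infty}e^{-\theta t}.
\end{align*}
\end{Theorem}

\begin{Remark}
Part (ii) gives the estimates of~\cite[Theorem~2.2]{DR1} on the solution and on the shock position, with no assumption on $\d_xv_0$ or $f''$. The derivative estimates proved there have no counterpart for merely bounded data.
\end{Remark}

\begin{proof}[Proof of Theorem~\ref{Th.1D}]
We keep the notation of the previous proof and set $\ell=b-a$. We claim that there exist $T,\eps_1>0$ such that
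\begin{equation}\label{halving}
\eps(t_0)\leq\eps_1,\quad\ell(t_0)\leq r,\quad0<r\leq1\qquad\Longrightarrow\qquad\ell(t_0+Tr)\leq r/2.
\end{equation}
Rescale $t$ and $x$ by the factor $r$, around $t_0$ and the midpoint of $[a(t_0),b(t_0)]$. This replaces $g$ with $rg$, so the constants of Section~\ref{S.confined} are uniform in $r$. Let $T$ be large and $\eps_1=T^{-2}$. By~\eqref{barrier}, the rescaled solution satisfies $[a,b]\subset[-1,1]$ on $[0,T+1]$, so it is $(1,\eps_1)$-confined there.

Lemma~\ref{L.Lyapunov} with $U=\one_{\xi<0}$ gives $\int_0^{T/2}\int_{Q_{R'}}q\leq C$. So Lemma~\ref{L.key} applies on a subinterval of $[0,T/2]$ with $\gamma^2=C/T$. Using Lemma~\ref{L.Lyapunov} again, we find $X\in[-1,1]$ such that
\[\|u(t)-\one_{\xi<X}\|_\ul\leq CT^{-1/2},\qquad T/2\leq t\leq T+1.\]
For $T$ large enough, Lemma~\ref{L.pointwise} with $\delta=1/8$ and its reflected version give $b(T)\leq X+1/4$ and $a(T)\geq X-1/4$. This proves~\eqref{halving}.

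Iterating~\eqref{halving}, we get $\ell\leq2^{-j}r$ at time $t_0+2Tr(1-2^{-j})$. By~\eqref{barrier}, it follows that $\ell(t_0+2Tr)=0$. If $\ell(t_0)=0$, then every $r\in(0,1]$ is allowed, and so $\ell$ vanishes at all later times.

In case (i), the last step of the proof of Theorem~\ref{Th.main} shows that $\ell(t)\to0$. Hence $\ell=0$ from some time $T_*$ on. In case (ii), $L_0=0$ and $\ell(0)=0$, so $T_*=0$. In both cases set $\psi=a=b$ in the moving frame. By~\eqref{barrier}, $\psi$ is Lipschitz and $|\psi'|\leq C\eps$. Moreover $u\in[\underline\alpha,\overline\alpha]$ for $\xi<\psi$, and $u\in[\underline\beta,\overline\beta]$ for $\xi>\psi$. All the estimates now follow from those for $\dot u=g(u)$. In case (ii) we use that $|\beta(t)|\leq C_0|\beta(0)|e^{g'(0)t}$ for small solutions $\beta$, and the analogous bound near $1$.
\end{proof}

\section{Optimality in the multidimensional framework}\label{S.optimal}

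Let $d\geq2$. We assume that there exist $\nu\in\RR^d$ and $c>0$ such that
\begin{equation}\label{sonic}
\nu\cdot e(0)=0,\qquad\nu\cdot e(k)\leq-ck\quad\text{for }k\in[0,1].
\end{equation}
This means that the plane shock with normal $\nu$ joining the same states is sonic at $\uu_+$, in a nondegenerate way, and is otherwise strictly admissible. For the Burgers flux $f(u)=(u^2,\dots,u^{d+1})$ and any $\uu_+<\uu_-$, it holds with $\nu=(-2\uu_+-\uu_-,1,0,\dots,0)$, since then $\nu\cdot e(k)=-(\uu_--\uu_+)^2k$.

\begin{Theorem}\label{Th.optimal}
Assume~\eqref{Oleinik}, \eqref{spectral} and~\eqref{sonic}. There is $M>0$ such that for any $\eta>0$ there exist $c_0>0$ and $v_0\in\mathcal C^1(\RR^d)$, with
\[\|v_0\|_{L^\infty}\leq\eta,\qquad\|\nabla v_0\|_{L^\infty}\leq M,\]
for which the solution with initial data $\uU+v_0$ satisfies, for all large $t$ and every shock profile $U$,
\[\big\|u(t,\cdot+t\us)-\uu_+-(\uu_--\uu_+)U\big\|_\ul\geq\frac{c_0}t.\]
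\end{Theorem}

\begin{proof}
We work with~\eqref{eq-F}. After a linear change of variables preserving $\xi$, we may assume $F'(1)=-e(1)=(b,0)$ with $b>0$. Then~\eqref{sonic} gives $\nu_\pa>0$, and we normalize $\nu=(1,-p)$. Since $p\cdot e_\perp(0)=e_\pa(0)<0$, we have $p\neq0$.

Let $n_\lambda=(1,-\lambda p)$, so that $n_\lambda\cdot e=(1-\lambda)e_\pa+\lambda\,\nu\cdot e$. There is $\kappa_0>0$ such that $n_\lambda\cdot e\leq0$ for $\lambda\in[-2\kappa_0,1]$. For $\lambda\in[1,1+\gamma]$ we have $n_\lambda\cdot e(k)\leq C\gamma-ck$. Therefore
\begin{equation}\label{defect}
n_\lambda\cdot F(k)\leq C\gamma^2\qquad\text{for }k\in[0,1],\quad-2\kappa_0\leq\lambda\leq1+\gamma.
\end{equation}

\emph{Step 1: bending the front.}
Pick $\phi_0\in\mathcal C_c^\infty(\RR)$ with $\phi_0\geq0$, $-\kappa_0\leq\phi_0'\leq1$, and $\phi_0'=1$ on $[0,1]$. Let
\[\phi(z)=\sum_{j\geq j_0}(1+2^{-j})\phi_0(z-j^2),\]
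where $j_0$ is so large that the supports are disjoint. Given $\delta>0$, pick a smooth nondecreasing $\chi$ with $\chi=0$ on a neighborhood of $(-\infty,0]$, $\chi=1$ on $[1,\infty)$, and $t\chi'(t)\leq\delta$. This is possible because $\int_0^1dt/t=\infty$. For small $r>0$, we prescribe the front
\[\psi(t,y)=r\chi(t)\phi(p\cdot y/r),\qquad n=(1,-\nabla_y\psi).\]
Below, $C$ does not depend on $\delta$ or $r$, and $C_\delta$ does not depend on $r$.

The function $k\mapsto n\cdot F(k)/k$ vanishes at $1$, with derivative $b$. So the Rankine--Hugoniot condition $n\cdot F(w)=w\,\d_t\psi$ defines a left trace $w(t,y)\geq1$ close to $1$, with $w=1$ where $\d_t\psi=0$. The implicit function theorem gives
\[|w-1|+|\d_tw|\leq C_\delta r,\qquad|\nabla_yw|\leq C\chi'(t).\]

Let $\varphi_\tau$ be the flow of $g$. For $0\leq s\leq t$, the characteristic that reaches the front at $(t,\psi(t,y),y)$ with value $w(t,y)$ has, at time $s$, the value $\varphi_{s-t}(w(t,y))$ and the position
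\[X_s(t,y)=\big(\psi(t,y)-b(t-s),y\big)-\int_0^{(t-s)^+}\big[F'(\varphi_{-\tau}(w(t,y)))-F'(1)\big]\,d\tau.\]
We use this formula for all $(t,y)\in\RR^d$. For $r$ small, its first term is a bi-Lipschitz homeomorphism of $\RR^d$, uniformly in $\delta$ and $r$. Since $t\chi'\leq\delta$, its second term has Lipschitz constant at most $C\delta+C_\delta r$. Fix $\delta$ small, then take $r$ small. Then $X_s$ is a bi-Lipschitz homeomorphism. It maps $\{t\leq s\}$ onto $\{\xi\geq\psi(s,y)\}$, and is a $\mathcal C^1$ diffeomorphism from $\{t>s\}$ onto $\{\xi<\psi(s,y)\}$.

The characteristics thus define a classical solution on $\{\xi<\psi\}$ with trace $w$. Extended by $0$, it is a weak solution $\tilde u$ to~\eqref{eq-F}. For $t\geq1$ it equals $U_*=\one_{\xi<\psi(1,y)}$. Initially $\tilde u=\one_{\xi<0}+v_0$, where $0\leq v_0\leq C_\delta r$ and $|\nabla v_0|\leq C_\delta$. The function $v_0$ is supported in a slab $-C\leq\xi\leq-1/C_\delta$, so it is $\mathcal C^1$ on $\RR^d$. We fix $r$ such that $C_\delta r\leq\eta$; from now on constants may depend on $r$.

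\emph{Step 2: the entropy solution stays close to $U_*$.}
Let $u$ be the entropy solution with the same initial data. By comparison $u\geq\one_{\xi<0}$, and by~\eqref{barrier} $u=0$ for $\xi>1$ if $r$ is small enough. Moreover $u$ lies below the solution with data $1+v_0$. The characteristic velocities of the latter are close to $(b,0)$, so it equals $1$ for $\xi<-C+bt/2$. Hence $u$ is $(1,0)$-confined from some time $T\geq1$ on.

The entropy production of $\tilde u$ for the entropy $|\cdot-k|$ vanishes if $k\notin[0,w]$. Otherwise it equals
\[2\,\big(n\cdot F(k)-k\,\d_t\psi\big)\,\delta_{\xi=\psi}.\]
This is nonpositive for $k\in[1,w]$, because $n\cdot F(k)/k$ increases there. For $k\in[0,1]$, \eqref{defect} bounds it by $C4^{-j}\delta_{\xi=\psi}$ over the $j$-th bump of $\phi$, and by $0$ between bumps. Call $\rho$ this upper bound, which does not depend on $k$. Kru\v zkov's doubling of variables with an error measure~\cite{BP} yields
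\[\d_t|u-\tilde u|+\Div\big(|u-\tilde u|\,s_F(u,\tilde u)\big)\leq C|u-\tilde u|+\rho.\]

Let $x_j=(0,y_j)$ with $p\cdot y_j=rj^2$. For $j$ large, the domain of dependence of $\{T\}\times(x_j+Q_{R_0})$ meets only the $j$-th bump. Thus $\|u(T)-U_*\|_{L^1(x_j+Q_{R_0})}\leq C4^{-j}$. By~\eqref{defect}, Lemma~\ref{L.Lyapunov} applies to $U_*$ around $x_j$ and gives
\begin{equation}\label{slow}
\|u(t)-U_*\|_{L^1(x_j+Q_1)}\leq C4^{-j}t,\qquad t\geq T.
\end{equation}

\emph{Step 3: $U_*$ is far from shock profiles.}
Let $z$ be a small positive multiple of $e(0)$, so that $z\in K$ and $p\cdot z_\perp=z_\pa\in(-r/2,0)$. When $r/2\leq p\cdot(y-y_j)\leq r$, we have $\psi(1,y+z_\perp)-\psi(1,y)=(1+2^{-j})z_\pa$. Hence $U_*(x)=1$ and $U_*(x+z)=0$ whenever, in addition,
\[\psi(1,y)+2^{-j}z_\pa<\xi<\psi(1,y).\]
As $r$ is small, the points $x\in x_j+Q_{1/2}$ satisfying both conditions form a set of measure at least $2c_12^{-j}$, with $c_1>0$ independent of $j$. A shock profile $U$ satisfies $U(x+z)\geq U(x)$, so it differs from $U_*$ at $x$ or at $x+z$. With~\eqref{slow}, we obtain
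\[\|u(t)-U\|_{L^1(x_j+Q_1)}\geq c_12^{-j}-C4^{-j}t.\]
For $t$ large, choose $j$ such that $c_1/(4Ct)\leq2^{-j}\leq c_1/(2Ct)$. The right-hand side is then at least $c_1^2/(8Ct)$.
\end{proof}

\section{Further comments}\label{S.comments}

The assumptions of Theorem~\ref{Th.main} cannot simply be dropped. If $u_0$ equals, for large $\xi$, a constant outside $\mathcal B_+$, then~\eqref{main-2} fails. Suppose next that Oleinik's condition holds, but with equality at an intermediate zero of $g$. Inserting a slab of that value between $\uu_-$ and $\uu_+$ then produces a traveling wave with front-like data, which never becomes a single shock.

Since Proposition~\ref{P.rate} does not use~\eqref{spectral}, it also applies to conservation laws. Let $g\equiv0$, and let $u_0$ take values between $\uu_+$ and $\uu_-$ and equal $\uU$ outside a slab. By comparison the solution is $(L,0)$-confined, so it converges to a shock at rate $1/t$. If $u_0-\uU$ has compact support, comparison with the profiles $\Theta_\pm$ from the proof of Lemma~\ref{L.sorting} keeps the perturbation in a fixed compact set of the moving frame. The rate then holds in $L^1(\RR^d)$. For such perturbations of plane shocks, this provides a rate in~\cite[Theorem~1.1]{S21} and removes the nondegeneracy assumption on the flux.

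Some finer questions remain open. We do not claim that the exponent $1/(2d+1)$ for the thickness of the transition layer is optimal. The perturbation in Theorem~\ref{Th.optimal} is not compactly supported, and localized perturbations may decay faster than $1/t$. We also do not determine which fluxes violating~\eqref{sonic} enjoy a better rate.

\end{document}
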